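# Charge Confinement and the Charge-BKT Phase in Quantum Josephson-Junction Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-dimensional Josephson array without capacitance to the ground, Cooper pairs interact logarithmically. They are expected to bind into dipoles below a charge Berezinskii-Kosterlitz-Thouless (BKT) transition. At nonzero Josephson coupling this expectation rests on perturbation theory and approximate duality. Here we prove it for the Quantum Phase Model. For $E_J\le E_C/16$ and any magnetic field, the interaction of two test charges remains logarithmic at all distances and at all sufficiently low temperatures, uniformly in the size of the array. In zero field the low-temperature dielectric constant exceeds one by an amount bounded above and below by multiples of $(E_J/E_C)^2$. We also show that in zero field tunneling never raises the unbinding temperature above its classical value, which is recovered as $E_J\to0$.

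## I. Introduction

### A. Charge unbinding in Josephson arrays

The phase diagram of a Josephson array is set by the Josephson energy $E_J$, the charging energy $E_C=e^2/2C$ and the temperature $T$. A central result in the review of Fazio and van der Zant [1] is the form this diagram takes when the junction capacitance $C$ dominates. Vortices bind on the superconducting side and charges bind on the insulating side. The charge transition was proposed by Mooij *et al.* [2]. Fazio and Schön [3] included tunneling and obtained the estimates

$$T_{ch}\simeq \frac{E_C}{\pi}-0.31\frac{E_J^2}{E_C},\qquad \Big(\frac{E_J}{E_C}\Big)_{c}\simeq\frac{2}{\pi^2}.$$

The first is perturbative (see also Ref. [4]), and the second neglects a term that breaks charge-vortex duality. Charge unbinding continues to be used to interpret experiments on arrays and films [5].

### B. Exact results

At $E_J=0$ the array is a classical lattice Coulomb gas, whose dipole phase was established by Fröhlich and Spencer [6,7]. Later work on the classical problem includes the transition line at small fugacity [8], new proofs of the phase [9] and, in a recent preprint, Gaussian scaling up to the transition [10]. Closest to our method is the work of Dario, van Engelenburg and Garban [11]. They show that the dual height model stays rough when a random fraction of its bonds, smaller than one half, is made rigid.

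These theorems do not cover the quantum array. Tunneling adds an action of size up to $E_J/T$ on every junction, which is not small as $T\to0$. Rigorous quantum perturbation theory [12] handles that limit, but for short-range interactions. We know of no earlier proof of the charge-BKT phase at $E_J>0$.

### C. Structure of the paper

Section II introduces the model, states the results and derives them by comparing the quantum array with a classical Coulomb gas on a coarser lattice. Section III discusses open questions. The technical steps are given in the Appendices.

We set $\hbar=k_B=1$ and $\beta=1/T$, and measure lengths in lattice constants. The letter $b$ denotes positive numerical constants that may change from line to line.

## II. The Charge-BKT Phase

### A. The model

The islands occupy a square $\Lambda\subset\mathbb Z^2$ with one corner at the origin. Let $\Delta$ be its Laplacian with free boundaries, and let $G=(-\Delta)^{-1}$ on neutral vectors. The Quantum Phase Model with zero self-capacitance is

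$$H=4E_C\,\big(n-q,\,G(n-q)\big)-E_J\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j-A_{ij}). \tag{1}$$

The integers $n_i$ count excess Cooper pairs, are conjugate to the phases, and sum to zero. The real vector $q$ is a neutral distribution of external charge. Its free energy is

$$F(q)=-T\ln\,[Z(q)/Z(0)].$$

With $d=\delta_x-\delta_y$ and $r=|x-y|$, the interaction of two weak test charges is

$$V(x,y)=\tfrac12\,\partial_t^2F(td)\big|_{t=0}.$$

The function $F(q)-4E_C(q,Gq)$ is concave, so $V$ is at most the bare interaction:

$$V\le V_0=4E_C(d,Gd). \tag{2}$$

In any square, $\pi^{-1}\ln r-b\le(d,Gd)\le b\ln 2r$. In the infinite array $V_0=(4E_C/\pi)\ln r+O(E_C)$. Linear confinement has been proposed for a gauge theory of the array with an added vortex kinetic term [13]. For the Hamiltonian (1), Eq. (2) shows that $V$ grows at most logarithmically, and the question is whether the logarithm is screened.

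We say that charges are *confined* if $V\ge v\ln r-v'$ for some $v>0$ and $v'$ independent of $\Lambda$, $x$ and $y$.

### B. The phase diagram

**Theorem 1.** *There are numerical constants $a,b$ with the following property. For every $\delta\in(0,1]$ there is $t_0>0$ such that, if $E_J\le E_C/16$ and $0<T\le t_0E_C$, then for all $A_{ij}$, all $\Lambda$ and all $x\ne y$,*

$$V(x,y)\ge\frac{4E_C}{\pi\epsilon_+}\ln r-bE_C,\qquad \epsilon_+=1+a\Big(\frac{E_J}{E_C}\Big)^2+\delta. \tag{3}$$

*Moreover, let $L=\lceil(4E_C/9T)^8\rceil^3$. For every neutral $q$ supported on $L\mathbb Z^2$,*

$$F(q)\ge F_{cl}(q)-4E_C\sum_iq_i^2. \tag{4}$$

*Here $F_{cl}$ refers to a classical array ($E_J=0$) with charging energy $E_C/\epsilon_+$, whose islands are the points of a square of $L\mathbb Z^2$ covering $\Lambda$.*

The bound (3) is uniform, so the limits $T\to0$ and $\Lambda\to\mathbb Z^2$ may be taken in either order. The order $E_J^2$ of the correction is optimal.

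**Theorem 2.** *In zero field, for $E_J\le E_C/16$ and $0<T\le E_C$,*

$$V(x,y)\le\Big[1-\Big(\frac{E_J}{11E_C}\Big)^2\Big]V_0(x,y). \tag{5}$$

Let $\epsilon$ be any limit point of $V_0/V$ as the array becomes infinite, then $r\to\infty$, then $T\to0$. In zero field the two theorems give

$$\tfrac1{121}(E_J/E_C)^2\le\epsilon-1\le a\,(E_J/E_C)^2.$$

Finally, let $T_{ch}^{(0)}$ be the exact threshold for confinement at $E_J=0$.

**Theorem 3.** *In zero field, charges are not confined at any $T>T^{(0)}_{ch}$, whatever the value of $E_J$. If $E_J/E_C$ is small enough, they are confined in any field throughout the interval*

$$0<T<T_{ch}^{(0)}-\frac{2E_C}{\ln(E_C/E_J)}. \tag{6}$$

### C. Winding numbers and Gaussian sums

In the path integral for Eq. (1) (see Ref. [1]) write $\phi_i(\tau)=\vartheta_i(\tau)+2\pi m_i\tau/\beta$. Here $\vartheta$ is periodic and the winding numbers $m_i$ are integers, with $m_0=0$. The charging action separates into a part for $\vartheta$ and a part for $m$. One finds $e^{-\beta F(q)}=\langle e^{2\pi i(q,m)}\rangle$, where $m$ has the weight

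$$e^{-K|\nabla m|^2/2}\;\mathbb E_\vartheta\prod_{e}W_e,\qquad K=\frac{\pi^2T}{2E_C}. \tag{7}$$

The product runs over bonds, and

$$W_e=\exp\Big[E_J\int_0^\beta\cos\big(\nabla_e\vartheta+2\pi\tau\nabla_em/\beta-A_e\big)\,d\tau\Big].$$

At $E_J=0$ this is the integer-valued Gaussian field. We use the Fröhlich-Spencer theorem in the form of Ref. [7], Theorem 1.1. For every $\delta>0$ and all small enough $K$, on every square with free boundaries,

$$\langle(m_x-m_y)^2\rangle_{E_J=0}\ge\frac{(d,Gd)}{(1+\delta)K}. \tag{8}$$

For large $K$ the left side is bounded, by the Peierls argument [7].

More generally, let $Q$ be a positive definite quadratic form on a lattice, and let $\chi$ be a real linear form. We write $\Phi_Q(\chi)$ for the average of $\cos\chi$ with weight $e^{-Q/2}$. For heights on a square, $\Phi_K$ refers to $Q=K|\nabla m|^2$. In $\Phi_{K,\omega}$ the bonds of a set $\omega$ are also *pinned*, meaning that $\nabla_em=0$ for $e\in\omega$.

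Call a function *Laplace-positive* if it is a nonnegative superposition of exponentials of real linear forms. Products of such functions are again Laplace-positive.

**Lemma 1.** *If a probability weight on the lattice equals $e^{-Q/2}$ times a Laplace-positive function, then $|\langle e^{i\chi}\rangle|\le\Phi_Q(\chi)$. In particular, $\Phi_Q(\chi)$ does not decrease when $Q$ is increased or the lattice is replaced by a sublattice. The functions*

$$e^{y^2/2}\big[1+\tfrac12\cos(y-\alpha)\big]\quad(y\in\mathbb R),\qquad e^{\kappa y^2/2}\big[1+e^{-\pi^2/2\kappa}\delta_{y0}\big]\quad(y\in\mathbb Z) \tag{9}$$

*are Laplace-positive for all real $\alpha$ and all $\kappa>0$.*

**Lemma 2.** *Let $\omega$ be stochastically dominated by independent bonds of density*

$$p\le \frac{e^{-\pi^2/2\kappa}}{2+\sqrt{2\pi/K}}.$$

*Then $\mathbb E\,\Phi_{K,\omega}(\chi)\le\Phi_{K+\kappa}(\chi)$.*

Both lemmas are proved in Appendix A. The monotonicity in Lemma 1 is due to Regev and Stephens-Davidowitz [14], and the duplication argument goes back to Ginibre and to Fröhlich and Park [15]. Lemma 2 plays the role that Wells' inequality has in Ref. [11].

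Monotonicity in $K$, together with Eq. (8) and the Peierls bound, shows that $T_{ch}^{(0)}$ is well defined, positive and finite.

### D. The gas of charge loops

In Sections II D and II E, in the proof of Eq. (3), and in Appendices B and C, the unit of energy is $4E_C/9$. Then $J=E_J\le9/64$ and $K=2\pi^2/9\beta$, and we take $\beta$ large.

Expand $Z(q)$ in periodic charge paths $n(\tau)$. Each hop has amplitude $J/2$ times a magnetic phase. Let $\bar n$ be the time average of the path, and put

$$P=1+\Delta/9,\qquad \Sigma=GP^{-1}.$$

The matrix $P$ is symmetric and stochastic. Since $0\le-\Delta\le8$, we have $1/9\le P\le1$, $G\ge1/8$ and $0\le\Sigma-G=P^{-1}/9\le1$. Using $GP=G-1/9$, the charging action splits exactly as

$$\begin{aligned}4E_C\!\int\!\big(n-q,G(n-q)\big)d\tau={}&\int|n|^2d\tau+4E_C\!\int\!\big(n-\bar n,(G-\tfrac19)(n-\bar n)\big)d\tau\\&+4\beta E_C\big(P\bar n-q,\Sigma(P\bar n-q)\big)-4\beta E_C\big(q,(\Sigma-G)q\big).\end{aligned}$$

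The first term is an on-site charging energy. The next two are decoupled by Gaussian fields.

- The second term is generated by averaging $e^{i\int(n,d\xi)}$ over a Brownian bridge $\xi$ with values in the neutral vectors and covariance matrix $8E_C(G-1/9)$.
- The third is generated by averaging $e^{2\pi i(P\bar n-q,f)}$ over a static real field $f$, defined modulo integer constants, with weight $e^{-Q_0(f)/2}$. Here $Q_0(f)=K(f,-\Delta Pf)\le K|\nabla f|^2$.

The constant mode of $f$ enforces neutrality, so the path sum may be extended to all total charges. At fixed $f$ and $\xi$ it becomes the partition function $Y$ of an array with on-site charging, in which the fields enter only through phases. Appendix B shows that

$$Y=\exp\int\nu(d\gamma)\cos\big[2\pi(\rho_\gamma,f)-\alpha_\gamma\big]. \tag{10}$$

Here $\nu$ is a finite positive measure on clusters $\gamma$ of charge loops. Only the phases $\alpha_\gamma$ depend on $\xi$ and $A_{ij}$. Each cluster has a size $s\ge2$ and a root site $i_\gamma$, with the following properties.

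- It visits a connected set of at most $s+1$ sites, which contains $i_\gamma$.
- The charge distribution $\rho_\gamma$ is supported within one lattice step of this set, and $\|\rho_\gamma\|_1\le s/\beta$.
- Its total charge $N_\gamma=\sum_i\rho_\gamma(i)$ is an integer. Thus a charged cluster has $s\ge\beta$.

For every site $i$, with $c=1/100$,

$$\int_{i_\gamma=i}e^{cs}\,\nu(d\gamma)\le b\,\big(J^2\beta+e^{-\beta/2}\big). \tag{11}$$

Since $Y>0$, weighting the Gaussian fields by $Y$ gives a probability measure. In this measure

$$F(q)=-T\ln\langle e^{-2\pi i(q,f)}\rangle-4E_C\big(q,(\Sigma-G)q\big), \tag{12}$$

and hence

$$0\le K\,\mathrm{Var}(f_x-f_y)-\frac{V(x,y)}{4E_C}\le2. \tag{13}$$

### E. Coarse graining

Write $\cos=2(1+\frac12\cos)-2$ in Eq. (10) and expand the exponential. This introduces a random finite collection $\Gamma$ of clusters. Given $f$ and $\xi$, it is a Poisson process of intensity $(2+\cos)\nu\le3\nu$. It can therefore be realized as a subset of a Poisson process of intensity $3\nu$. Given $\xi$ and $\Gamma$, the field $f$ has the weight

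$$e^{-Q_0(f)/2}\prod_{\gamma\in\Gamma}\Big\{1+\tfrac12\cos\big[2\pi(\rho_\gamma,f)-\alpha_\gamma\big]\Big\}. \tag{14}$$

Charged clusters tend to lock $f$, but they do not resist shifts that are integer at their positions. We construct a lattice of such shifts. They are labeled by integer heights $M$, with $M_0=0$, on a square of $L\mathbb Z^2$ covering $\Lambda$.

**Lemma 3.** *Fix $\delta\in(0,1]$ and let $\beta$ be large enough, depending only on $\delta$. Each $\Gamma$ determines a set $\omega$ of coarse bonds and, on the lattice of heights pinned on $\omega$, a linear map $M\mapsto f^M$ and linear forms $\ell_\gamma$ such that:*

*(i) $f^M=M$ at the coarse sites, and $\ell_\gamma(M)=2\pi(\rho_\gamma,f^M)$ modulo $2\pi$;*

*(ii) $Q_0(f^M)+\sum_{\gamma\in\Gamma}\ell_\gamma(M)^2\le K_1|\nabla M|^2$, where $K_1=(1+bJ^2+b\delta)K$;*

*(iii) $\omega$ is stochastically dominated by independent bonds of density $2e^{-3\beta/\delta}$.*

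The construction is given in Appendix C. To use it, decompose the measure (14) into orbits $\{f+f^M\}$. If the map is not injective on $\Lambda$, adjoin an independent Gaussian vector on which $M$ acts by translation, and send its inverse variance to zero at the end.

On each orbit the weight of $M$ is

$$e^{-Q_0(f^M)/2+\text{linear}}\prod_\gamma\big[1+\tfrac12\cos(\ell_\gamma(M)-\alpha'_\gamma)\big].$$

By (ii) and Eq. (9), this is $e^{-K_1|\nabla M|^2/2}$ times a Laplace-positive function. For $q$ supported on coarse sites, (i) gives $(q,f^M)=(q,M)$. With $\chi=2\pi(q,M)$, Lemmas 1 and 2 now yield

$$|\langle e^{-2\pi i(q,f)}\rangle|\le\mathbb E\,\Phi_{K_1,\omega}(\chi)\le\Phi_{K_1+\delta K}(\chi). \tag{15}$$

Lemma 2 applies for large $\beta$ because $\pi^2/(2\delta K)=9\beta/(4\delta)<3\beta/\delta$. Equations (12) and (15) prove Eq. (4), after $\delta$ is rescaled by a numerical factor.

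### F. The dielectric constant

*Short distances.* Let $\mu=e^{-c\beta/8}$ and suppose $r\le1/\mu$. We use a Mermin-type argument, as in the theory of dipole gases [16].

Given $\xi$, the field $f$ has a density proportional to $e^{-S}$, with $S=Q_0/2-\ln Y$. For any vector $g$, integration by parts gives

$$\mathrm{Cov}(f_x-f_y,\partial_gS)=g_x-g_y,\qquad \langle(\partial_gS)^2\rangle=\langle\partial_g^2S\rangle.$$

The Schwarz inequality then bounds the conditional variance, and hence the full variance:

$$\mathrm{Var}(f_x-f_y)\ge\frac{(g_x-g_y)^2}{K|\nabla g|^2+4\pi^2\int\nu(d\gamma)(\rho_\gamma,g)^2}. \tag{16}$$

For each cluster,

$$(\rho_\gamma,g)^2\le2N_\gamma^2\,g(i_\gamma)^2+2(s/\beta)^2(s+1)\sum_{e}(\nabla_eg)^2,$$

where the sum is over bonds within distance $s+1$ of the root. The first term is present only if $s\ge\beta$. By Eq. (11), the denominator in Eq. (16) is therefore at most

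$$K(1+bJ^2+\delta)\big(|\nabla g|^2+\mu^2|g|^2\big).$$

Choose for $g$ the restriction to $\Lambda$ of $(-\Delta_{\mathbb Z^2}+\mu^2)^{-1}d$. Then $|\nabla g|^2+\mu^2|g|^2\le g_x-g_y$. For $\mu r\le1$ the lattice Green function gives $g_x-g_y\ge\pi^{-1}\ln r-b$. With Eq. (13), this proves Eq. (3) for $r\le1/\mu$.

*Long distances.* Let $r>1/\mu$, and round $x,y$ down to coarse sites $x',y'$. Expand Eq. (15) to second order in $q$ and use Eq. (8). This gives

$$K\,\mathrm{Var}(f_{x'}-f_{y'})\ge\frac{\pi^{-1}\ln(r/L)-b}{1+bJ^2+b\delta}.$$

By Eqs. (2) and (13), $K\,\mathrm{Var}(f_x-f_{x'})\le b\ln L$, and likewise for $y$. Now $\ln L=O(\ln\beta)$, whereas $\ln r>c\beta/8$. By the triangle inequality for standard deviations, these corrections cost a factor of at most $1+\delta$ when $\beta$ is large. Rescaling $\delta$ completes the proof of Theorem 1.

*Upper bound.* Return to general units and set $A_{ij}=0$. Put $g=Gd$, $\theta_e=\nabla_e\phi$ and $c_0=\min_e\langle\cos\theta_e\rangle$. We first bound $c_0$.

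Let $Z_e(J')$ be the partition function with coupling $J'$ on the bond $e$. By convexity of $\ln Z_e$,

$$\beta E_J\langle\cos\theta_e\rangle\ge\ln[Z_e(E_J)/Z_e(0)].$$

To each path without hops on $e$, add a dipole on $e$ of strength $k(\tau)\in\{0,\pm1\}$, with $k(0)=k(\beta)=0$. This map is injective and all weights are positive. The symmetry $n\to-n$ turns the cross term of the action into a hyperbolic cosine, which is at least one. The dipole's self-energy is at most $4E_C$. Hence

$$\frac{Z_e(E_J)}{Z_e(0)}\ge\big(e^{-\beta h}\big)_{11},\qquad h=\begin{pmatrix}0&-E_J/\sqrt2\\-E_J/\sqrt2&4E_C\end{pmatrix}.$$

The lowest eigenvalue of $h$ is at most $-0.124E_J^2/E_C$. Its eigenvector has weight at least $(1+E_J^2/32E_C^2)^{-1}$ on the first component. For $T\le E_C$ this gives

$$c_0\ge(0.124-\tfrac1{32})E_J/E_C\ge E_J/11E_C.$$

Next, $V=V_0-\Pi/2$, where $\Pi$ is the static susceptibility of $X=8E_C(g,n)$. Bogoliubov's inequality in its Duhamel form [17] reads

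$$|\langle[X,O]\rangle|^2\le\Pi\,\langle[O,[H,O]]\rangle.$$

Take $O=\sum_e\nabla_eg\,\sin\theta_e$. Then $|\langle[X,O]\rangle|\ge8E_Cc_0|\nabla g|^2$. Since $\nabla G\nabla^T$ is an orthogonal projection,

$$[O,[H,O]]=8E_C(\partial_\phi O,G\,\partial_\phi O)\le8E_C|\nabla g|^2.$$

Thus $\Pi\ge8E_Cc_0^2|\nabla g|^2=2c_0^2V_0$, which proves Theorem 2.

### G. The unbinding temperature

In zero field, expand $\mathbb E_\vartheta\prod_eW_e$ in powers of $E_J$. Each average over $\vartheta$ either vanishes or is a positive Gaussian factor. The result is a nonnegative superposition of cosines of linear forms in $m$.

Such cosines are positively correlated under a centered lattice Gaussian (Appendix A). Therefore $e^{-\beta F(q)}\ge\Phi_K(\chi)$ with $\chi=2\pi(q,m)$, and $V$ is at most its value at $E_J=0$. This is the first claim of Theorem 3.

For the second claim, write $W_e=e^{-\beta E_J}(1+w_e)$, with $0\le w_e\le e^{2\beta E_J}-1$. Expand the product in Eq. (7), and let $\omega$ be the set of bonds on which $w_e$ is chosen. Given $\vartheta$ and $m$, bonds belong to $\omega$ independently, each with probability at most $2\beta E_J$.

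Given $\vartheta$, $\omega$ and the values of $\nabla m$ on $\omega$, the law of $m$ is a shifted Gaussian on the pinned lattice. Lemma 1 gives $e^{-\beta F(q)}\le\mathbb E\,\Phi_{K,\omega}(\chi)$.

Theorem 1, with $\delta=1$, covers $T\le t_0E_C$. For $T\ge t_0E_C$ choose $\kappa=\pi^2/\ln(E_C/E_J)$, so that $e^{-\pi^2/2\kappa}=\sqrt{E_J/E_C}$. For small $E_J/E_C$ the hypothesis of Lemma 2 holds uniformly in these temperatures. Hence $e^{-\beta F(q)}\le\Phi_{K+\kappa}(\chi)$.

Charges are thus confined whenever the classical array is confined at $K+\kappa$. By the definition of $K$, this holds under condition (6).

## III. Future Directions

We have established the existence of the charge-BKT phase, but not the exact position of its boundary. The range $E_J\le E_C/16$ is about a third of the self-dual estimate. Equation (6) gives continuity of $T_{ch}$ at $E_J=0$, but it does not prove the quadratic shift predicted in Ref. [3]. It also remains open whether a normal phase separates the two BKT phases at every $T>0$.

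The results concern the equilibrium response of the ideal model (1). Self-capacitance, quasi-particles and random offset charges all matter in experiments [1] and are not included.

## Appendix A: Gaussian sums

*Proof of Lemma 1.* By linearity it suffices to treat a weight $e^{-Q/2+h}$ with $h$ linear. For two lattice points $M,M'$, put $u=(M'+M)/2$ and $v=(M'-M)/2$. Then $u$ and $v$ range independently over a common coset $\mathcal C$ of the lattice in its half-lattice. For any real $\alpha$,

$$\begin{aligned}&\sum_{M,M'}e^{-Q(M)/2-Q(M')/2+h(M')}\big[\cos\chi(M)-\cos(\chi(M')-\alpha)\big]\\&\qquad=2\sum_{\mathcal C}\Big[\sum_{u\in\mathcal C}e^{-Q(u)+h(u)}\sin\big(\chi(u)-\tfrac\alpha2\big)\Big]^2\ge0.\end{aligned}$$

Optimizing over $\alpha$ gives the inequality.

If $Q'\ge Q$, then $e^{(Q'-Q)/2}$ is a Gaussian Laplace transform, which gives monotonicity in $Q$. Monotonicity under passage to a sublattice follows by conditioning on its cosets.

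Finally, let $\zeta$ be a standard normal variable. Then

$$e^{y^2/2+ity}=e^{t^2/2}\,\mathbb E\,e^{\zeta y+it\zeta}.$$

The first function in Eq. (9) is therefore $\mathbb E\,e^{\zeta y}[1+\frac12e^{1/2}\cos(\zeta-\alpha)]$. The second is

$$\mathbb E\,e^{\sqrt\kappa\,\zeta y}\Big[1+\int_{-\pi}^{\pi}\frac{dt}{2\pi}\,e^{(t^2-\pi^2)/2\kappa}\cos\frac{t\zeta}{\sqrt\kappa}\Big].$$

Both brackets are nonnegative. ∎

The same change of variables proves the positive correlation used in Section II G. The covariance of $\cos\chi$ and $\cos\chi'$ is a positive multiple of $\sum_{\mathcal C}[\sum_{u\in\mathcal C}e^{-Q(u)}\sin\chi(u)\sin\chi'(u)]^2$.

*Proof of Lemma 2.* Put $w=e^{-\pi^2/2\kappa}$ and consider the weight

$$e^{-K|\nabla m|^2/2}\prod_e(1+w\,\delta_{\nabla_em,0}).$$

By Lemma 1, its average of $\cos\chi$ is at most $\Phi_{K+\kappa}(\chi)$. Expanding the product expresses the same average as $\mathbb E\,\Phi_{K,\omega'}(\chi)$ for a random set $\omega'$.

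Given the other bonds of $\omega'$, the odds that $e\in\omega'$ are $w\pi_e$, where

$$\pi_e=\int_{-\pi}^{\pi}\frac{dt}{2\pi}\,\Phi_{K,\omega'\setminus e}(t\nabla_e)$$

is the probability that $\nabla_em=0$. By Lemma 1, $\pi_e$ is at least its value for an unpinned spanning tree containing $e$. Hence

$$1/\pi_e\le\sum_{j\in\mathbb Z}e^{-Kj^2/2}\le1+\sqrt{2\pi/K}.$$

Every conditional probability of $e\in\omega'$ is thus at least $p$, so $\omega'$ dominates $\omega$. Since $\Phi_{K,\omega}$ increases with $\omega$, the lemma follows. ∎

## Appendix B: Derivation of the loop gas

The support of a charge path is the closure of $\{(i,\tau):n_i(\tau)\ne0\}$, with a horizontal link at each hop. Its connected components are called polymers. Each is itself a periodic charge path.

A polymer with $k$ hops has the weight $(J/2)^ke^{-\int|n|^2d\tau}d\tau_1\cdots d\tau_k$ times a phase. The weights multiply, and polymers interact only by exclusion. Define

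$$\lambda=\int\sum_i|n_i|\,d\tau\le\int|n|^2d\tau,\qquad s=k+\lambda.$$

Let $\mathcal W$ be the absolute polymer weight multiplied by $e^{0.15s}$.

We use the Kotecký-Preiss criterion in the form of Ueltschi [18], Theorem 1. Suppose that the absolute weights, multiplied by $e^{a(\cdot)}$ for some function $a\ge0$, have finite total mass. Suppose also that, for each polymer $\gamma$, they give mass at most $a(\gamma)$ to the polymers meeting $\gamma$. Then the partition function is the exponential of the absolutely convergent Mayer series. Moreover, the absolute weight of the clusters containing a given polymer is at most $e^{a}$ times that polymer's absolute weight.

We apply this with $a=0.14s$, both to the original weights and to the weights multiplied by $e^{0.01s}$.

**Random-walk bound.** Represent $n_i(\tau)$ by $|n_i(\tau)|$ vertical lines, directed according to its sign. Charge conservation makes a polymer a connected directed graph with equal in- and out-degrees. It is therefore traced by one closed walk, consisting of hops separated by time displacements $t_j$ with $\sum_j|t_j|=\lambda$.

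Thus $\mathcal W$ is bounded by a sum over closed walks, with a factor $Je^{0.15}/2$ for each hop and $e^{-\sigma|t|}dt$ for each displacement, where $\sigma=0.85$. The total weight of one step is

$$z=4Je^{0.15}/\sigma\le0.769.$$

The planar walk returns after $k$ steps with probability $p_k$. This vanishes for odd $k$, equals $1/4$ for $k=2$, and is at most $9/64$ for $k\ge4$. Hence

$$\mathcal S=\sum_{k\ge2}p_kz^k\le\frac{z^2}{4}+\frac{9}{64}\frac{z^4}{1-z^2}<0.27,\qquad \mathcal S\le bJ^2.$$

The sum of two normalized time steps has the density $(\sigma/4)(1+\sigma|t|)e^{-\sigma|t|}$. Modulo $\beta$, the sum of two or more steps therefore has density at most $\sigma/4+o(1)$ as $\beta\to\infty$. Two estimates follow.

1. Start the walk at a hop. The $\mathcal W$-mass of polymers with a hop into or out of a given site is, per unit time, at most $2\mathcal S[\sigma/4+o(1)]<0.12$.
2. Start the walk at a given space-time point. There are now $k+1$ displacements. The mass of polymers covering that point is at most $(2/\sigma)\mathcal S[\sigma/4+o(1)]+3e^{-\sigma\beta}<0.14$. The last term counts polymers without hops.

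**Convergence.** The vertical support of a polymer $\gamma$ has length at most $\lambda$. It consists of at most $k$ intervals and at most $\lambda/\beta$ full time circles. A polymer meeting $\gamma$ must do one of three things: have a hop ending on this support, cover the lower end of one of the intervals, or cover the point $\tau=0$ of one of the circles. For large $\beta$, such polymers have mass at most

$$0.12\lambda+0.14(k+\lambda/\beta)\le0.14s.$$

The total mass in $\Lambda$ is finite, so the criterion holds.

For a Mayer cluster, let $s$ and $\rho_\gamma$ be the sums of $s$ and $P\bar n$ over its polymers. Let the root be the lexicographically first site it visits. Let $\nu$ be the absolute Mayer weight, and absorb the sign into $\alpha_\gamma$. Reversing all charges and hops conjugates each term, so the series equals its real part. This is Eq. (10).

The listed properties of $\rho_\gamma$ follow from connectedness, charge conservation and the fact that $P$ is stochastic with range one. Polymers visiting a given site have $\mathcal W$-mass at most $bJ^2\beta+3e^{-\sigma\beta}$. The cluster bound of Ref. [18] then gives Eq. (11).

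## Appendix C: Construction of the coarse heights

Put $R=\lceil\beta^8\rceil$, so that $L=R^3$. Cover $\Lambda$ by a square of $L\times L$ *cells*, and divide each cell into $R\times R$ *boxes*. Distances are measured in the maximum norm. The integer $k_0$ below depends only on $\delta$ and is fixed before $\beta$ is taken large.

### 1. The pinned bonds

A cluster is *small* if $s\le\beta^2$, and *large* otherwise. The roots of the small charged clusters of $\Gamma$ are called *marks*. For a box $B$, let $X_B$ be the sum of $s^4/\beta^2$ over the small clusters rooted in $B$.

For the Poisson process of intensity $3\nu$, Eq. (11) gives $\mathbb EX_B\le[b_0J^2+o(1)]KR^2$, with $b_0$ numerical. Call a cell *bad* if it contains more than $k_0$ marks, or a box with

$$X_B>(2b_0J^2+\delta)KR^2.$$

Let $\omega$ consist of the sides of all cells within three cells of a bad cell or of a cell visited by a large cluster. This set increases with $\Gamma$.

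### 2. The interpolation

Let $M$ be pinned on $\omega$, and let $f_0$ be its bilinear interpolation. Each lattice gradient of $f_0$ is $1/L$ times a convex combination of two parallel coarse gradients. Jensen's inequality gives $|\nabla f_0|^2\le|\nabla M|^2$.

We now deform $f_0$ so that it is integer at the marks. Link two marks if their distance is at most $3R^2$, and call the connected components *groups*. For each group $\mathcal G$ with at most $9k_0$ marks, choose a first mark and a coarse site $v_{\mathcal G}$ nearest to it. Put $\eta_{\mathcal G}(i)=\eta(\mathrm{dist}(i,\mathcal G))$, where

$$\eta(t)=\begin{cases}1,&t\le R,\\ \ln(R^2/t)/\ln R,&R\le t\le R^2,\\0,&t\ge R^2.\end{cases}$$

These functions have disjoint supports, of diameter much smaller than $L$. Define

$$f^M=f_0+f_1,\qquad f_1=\sum_{\mathcal G}\eta_{\mathcal G}\,[M(v_{\mathcal G})-f_0].$$

The only coarse site that can lie in the support of $\eta_{\mathcal G}$ is $v_{\mathcal G}$. Hence $f^M=M$ at all coarse sites.

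At the marks of these groups, $f^M=M(v_{\mathcal G})$ is an integer. A mark in a larger group has more than $9k_0$ marks within distance $27k_0R^2<L$. One of the nine cells around it is then bad, so $f_0$ is an integer constant there, while $f_1=0$. Thus $f^M$ is an integer at every mark.

For a small cluster put

$$\ell_\gamma(M)=2\pi\big[(\rho_\gamma,f^M)-N_\gamma f^M(i_\gamma)\big].$$

For a large cluster, the pinning makes $f^M$ an integer constant on the support of $\rho_\gamma$, and we put $\ell_\gamma=0$. This proves (i).

### 3. The stiffness

Let $B^+$ be the $R$-neighborhood of the box $B$, and define

$$\|g\|_*^2=R^2\sum_B\max_{e\subset B^+}(\nabla_eg)^2.$$

Then $|\nabla g|^2\le b\|g\|_*^2$ and $\|f_0\|_*^2\le b|\nabla M|^2$.

Let $D_{\mathcal G}^2$ be the sum of $(\nabla M)^2$ over the sides of the nine cells around the first mark of $\mathcal G$. Near the support of $\eta_{\mathcal G}$ we have $|M(v_{\mathcal G})-f_0|\le bD_{\mathcal G}$ and $|\nabla_ef_0|\le bD_{\mathcal G}/L$. For a bond $e$ at the site $i$, it follows that

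$$|\nabla_ef_1|\le b\sum_{\mathcal G}D_{\mathcal G}\sum_{j\in\mathcal G}\frac{\mathbf 1\{|i-j|\le2R^2\}}{(R+|i-j|)\ln R}.$$

Each term has a square sum of at most $bD_{\mathcal G}^2/\ln R$. The same bound holds when it is first maximized over each $B^+$, as in $\|\cdot\|_*$. If the first mark lies in a bad cell, then $D_{\mathcal G}=0$. Every other cell contains at most $k_0$ first marks. Therefore

$$\|f_1\|_*^2\le\frac{b(k_0)}{\ln R}|\nabla M|^2,$$

where $b(k_0)$ depends only on $k_0$. For large $\beta$ this gives

$$Q_0(f^M)\le(1+\delta)K|\nabla M|^2,\qquad \|f^M\|_*^2\le b|\nabla M|^2.$$

A small cluster rooted in $B$ satisfies

$$|\ell_\gamma|\le2\pi\frac{s}{\beta}(s+1)\max_{e\subset B^+}|\nabla_ef^M|.$$

The maximum vanishes if $B$ lies in a bad cell. In all other boxes $X_B$ is below its threshold. Hence

$$\sum_\gamma\ell_\gamma^2\le b(J^2+\delta)K\|f^M\|_*^2,$$

which proves (ii).

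### 4. The density of pinned bonds

We first prove a domination criterion, by an interpolation in the manner of Aizenman and Grimmett [19]. Let bond sets $S$ occur independently with Poisson rates $\lambda_S$. Suppose that, for some $p\le1$ and every bond $e$,

$$\sum_{S\ni e}\lambda_S\,(2/p)^{|S|}\le1. \tag{C1}$$

Then their union is dominated by independent bonds of density $2p$.

To see this, let $\omega_t$, for $0\le t\le1$, be the union of sets $S$ with rates $(1-t)\lambda_S$ and of additional single bonds with rate $(1+t)p$. For an increasing function $\psi$, put $I_S=\mathbb E[\psi(\omega_t\cup S)-\psi(\omega_t)]$. Then

$$\frac{d}{dt}\mathbb E\,\psi(\omega_t)=p\sum_eI_{\{e\}}-\sum_S\lambda_SI_S.$$

Add the bonds of $S$ one at a time. Any $j$ specified additional bonds are all present with probability at least $(p/2)^j$, and conditioning on this event amounts to adding them. So $I_S\le(2/p)^{|S|-1}\sum_{e\in S}I_{\{e\}}$. By Eq. (C1) the derivative is nonnegative, which proves the criterion.

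Since $\omega$ increases with $\Gamma$, it suffices to verify Eq. (C1) for the Poisson process of intensity $3\nu$, with $p=e^{-3\beta/\delta}$. Cells are then bad independently of one another and of the large clusters.

*Bad cells.* By Eq. (11), the expected number of marks in a cell is at most $e^{-c\beta/2}$. More than $k_0$ marks therefore occur with probability at most $e^{-ck_0\beta/2}$.

Each term of $X_B$ is at most $\beta^6$, so $\mathbb E\,e^{X_B/\beta^6}\le e^{2\mathbb EX_B/\beta^6}$. Since $KR^2\ge2\beta^{15}$, a box exceeds its threshold with probability at most $e^{-\beta^8}$.

A bad cell pins a bounded number of bonds. Bad cells thus contribute at most

$$b\,\big(e^{-ck_0\beta/2}+R^4e^{-\beta^8}\big)\,e^{b\beta/\delta}$$

to Eq. (C1). This tends to zero once $k_0$ is a large enough multiple of $1/\delta$.

*Large clusters.* A cluster of size $s$ pins at most $b(1+s/L)$ bonds, all within distance $b(L+s)$ of its root. Large clusters contribute at most

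$$b\sum_i\int_{i_\gamma=i}\mathbf 1\{s>\beta^2,\ \mathrm{dist}(i,e)\le b(L+s)\}\;e^{b\beta(1+s/L)/\delta}\,\nu(d\gamma).$$

For large $\beta$ and $s>\beta^2$, the exponential is at most $e^{cs/2}$. By Eq. (11), the sum is then at most $b\beta L^2e^{-c\beta^2/4}$, which also tends to zero. This proves (iii) and completes the proof of Lemma 3. ∎

## Appendix D: List of symbols

| Quantity | Symbol |
|---|---|
| Josephson and charging energies | $E_J$, $E_C$ |
| Josephson energy in units of $4E_C/9$ | $J$ |
| Free energy of external charges | $F(q)$ |
| Screened and bare interactions | $V$, $V_0$ |
| Stiffness of the winding numbers | $K$ |
| Lattice Gaussian average of $\cos\chi$ | $\Phi(\chi)$ |
| Cluster measure, size and total charge | $\nu$, $s$, $N_\gamma$ |
| Coarse heights and pinned bonds | $M$, $\omega$ |

## References

1. R. Fazio and H. van der Zant, Phys. Rep. **355**, 235 (2001); cond-mat/0011152.
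2. J.E. Mooij, B.J. van Wees, L.J. Geerligs, M. Peters, R. Fazio, and G. Schön, Phys. Rev. Lett. **65**, 645 (1990).
3. R. Fazio and G. Schön, Phys. Rev. B **43**, 5307 (1991).
4. C. Rojas and J.V. José, Phys. Rev. B **54**, 12361 (1996).
5. H. Ikegami and Y. Nakamura, arXiv:2211.12435; A.Yu. Mironov *et al.*, arXiv:1707.09679.
6. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
7. V. Kharash and R. Peled, arXiv:1711.04720.
8. P. Falco, arXiv:1104.1974.
9. M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498, and references therein.
10. OpenAI, *BKT universality for height and planar spin fields*, preprint (2026), github.com/openai/math.
11. P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.
12. C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
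13. C.A. Trugenberger, M.C. Diamantini, N. Poccia, F.S. Nogueira, and V.M. Vinokur, arXiv:2006.06477; see also M.C. Diamantini and C.A. Trugenberger, arXiv:2611.02841.
14. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
15. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y.M. Park, *ibid.* **59**, 235 (1978).
16. J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981).
17. F.J. Dyson, E.H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).
18. D. Ueltschi, Moscow Math. J. **4**, 511 (2004); R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
19. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
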